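\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,dsfont,natbib}
\usepackage[margin=1.2in]{geometry}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathds{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FDR}{\mathrm{FDR}}
\renewcommand{\d}{\,\mathrm{d}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Learned e-values as weights in multiple testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
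The Benjamini--Hochberg procedure controls the false discovery rate when it is weighted by e-values that are independent of the p-values. In practice, weights are often learned from the p-values of the other hypotheses. We determine the worst-case error of this practice over all learning algorithms, for independent null p-values. It is governed by the ratio $\kappa=(1+I)/(\alpha r)$, where $I$ is the total influence of the p-values on the weights, $\alpha$ is the level, and $r$ is a lower bound on the number of discoveries. The level is inflated by a factor $1+\Theta(\kappa^{1/3})$ for small $\kappa$. For large $\kappa$ the factor is $\{1+o(1)\}\log\kappa$, until the error reaches one. Cross-validation alone gives no fixed-factor guarantee: with $L$ folds the worst-case false discovery rate is $\{1+o(1)\}\min\{1,\alpha\log(L/\alpha)\}$, and leave-one-out weights can reject a positive fraction of the hypotheses when all of them are true. Bagging, in contrast, bounds the influence of every bounded learner. This yields finite-sample control with black-box, unnormalized weights, without masking any p-value or fixing a random split, and at a vanishing cost when discoveries are numerous.
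\end{abstract}

\section{Introduction}

Weighting is the usual way of bringing side information into the procedure of \citet{BH95}. \citet{GRW06} allowed fixed weights that average to one. \citet{IWR24} removed the normalization. They showed that the weights may be e-values, provided these are independent of the p-values, and called the resulting procedure ep-BH. If each weight is only known to be independent of its own p-value, their bound on the false discovery rate for $K$ hypotheses at level $\alpha$ deteriorates to about $\alpha\log K$. This is the bound of \citet{BY01} for arbitrary dependence.

The weaker condition is the relevant one when there is no second dataset. The weight of a hypothesis is then learned from the p-values of other hypotheses, typically by cross-validation \citep{IKZH16,IH21}. Holding out a p-value stops it from raising its own weight. It can still change the other weights, and through them the rejection threshold. \citet{IH21} give a small example in which the false discovery rate slightly exceeds $\alpha$ for this reason. To our knowledge, it has not been determined where the truth lies between such examples and $\alpha\log K$, nor which property of a learner decides the matter.

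Our first contribution answers both questions. We define the total influence $I$ of the null p-values on the null weights, and consider the error that ep-BH makes when it reports at least $r$ discoveries. With $\kappa=(1+I)/(\alpha r)$, this error is at most
\[
\alpha(1+15\kappa^{1/3})\quad(\kappa\le1),\qquad\qquad \alpha(17+\log\kappa)\quad(\kappa>1).
\]
The bound does not involve $K$, and it needs neither monotonicity nor normalization of the weights (Theorem~\ref{th:main}). The exponent $1/3$ and the coefficient of $\log\kappa$ are both optimal (Theorem~\ref{th:sharp}). We obtain the corresponding logarithmic law for $L$-fold cross-validation, with $L$ in place of $1+I$. The most extreme failure is that of leave-one-out weights, whose false discovery rate can tend to one under the global null (Theorem~\ref{th:global}).

Our second contribution makes the bound usable for an algorithm about which nothing is known. Averaging the out-of-sample weights of any bounded learner over random training sets bounds their influence (Theorem~\ref{th:bag}). For a learner with normalized outputs the bound is of order $\log K$. Bagged ep-BH is therefore asymptotically valid for every such learner once the number of discoveries is much larger than $\log K$, and a correction of the level gives finite-sample control (Corollary~\ref{cor:exact}).

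Earlier finite-sample guarantees restrict the learner or change the procedure. \citet{IH21} and \citet{LB19} hide the values of small p-values from the learner, and \citet{LF18} mask them. The bound of \citet{LB19} also pays for the Rademacher complexity of the class of weights. \citet{IWR26} use leave-one-out e-values that respond monotonically to the other p-values. Conditional calibration \citep{FL22} handles very general dependence, by recalibrating each threshold and then pruning the rejections. Our bounds concern the unmodified weighted procedure, with a learner that sees the p-values in full.

Several ingredients come from elsewhere. The leave-two-out covariance identity in Supplement~\ref{sec:proof-max} is standard in the analysis of cross-validation \citep{KKV11,BBJM20}. \citet{SBW24} discovered that bagging stabilizes every bounded algorithm; we need a version on the square-root scale. Our lower bounds combine the worst-case configurations of \citet{GR08} and \citet{S18} with the modular-sum strategy of hat-guessing games \citep{B21}. The point of that combination is that reweighting alone can produce these configurations from independent p-values.

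\section{Multiple testing background}

\subsection{Terminology and notation}

The hypotheses are indexed by $\cK=\{1,\ldots,K\}$, and $\cN\subseteq\cK$ is the set of true nulls. Hypothesis $k$ has a p-value $P_k$ and a weight $W_k\in[0,\infty)$. For a rejection set $\cD$, write $R=|\cD|$ and $\FDP=|\cD\cap\cN|/(R\vee1)$. For $r\ge1$ let
\[
\FDR_r:=\E\{\FDP\,\id(R\ge r)\}.
\]
Thus $\FDR_1$ is the false discovery rate, and $\FDR_r$ is the false discovery rate of the procedure that reports $\cD$ only when $R\ge r$. Also $\FDR_1\le\FDR_r+\p(0<R<r)$. Throughout, $\alpha\in(0,1)$.

\subsection{Weighted multiple testing procedures}

\begin{definition}[Self-consistency (\citealp{BR08}) and the ep-BH procedure]
A set $\cD$ is self-consistent at level $\alpha$ if $P_k\le\alpha W_k|\cD|/K$ for every $k\in\cD$. The ep-BH procedure rejects the largest self-consistent set.
\end{definition}

A union of self-consistent sets is self-consistent, so ep-BH rejects every such set. It is the Benjamini--Hochberg procedure applied to the ratios $P_k/W_k$. Our upper bounds hold for any self-consistent set, however it is selected.

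\section{Using learned e-values as weights}

\subsection{General remarks}

Let $X$ denote side information.

\begin{assumption}\label{as:p}
Given $X$, the null p-values are independent and uniform on $(0,1)$.
\end{assumption}

\begin{assumption}\label{as:w}
For $k\in\cN$, the weight $W_k$ is a function of $X$ and $(P_j)_{j\in\cN\setminus\{k\}}$. Moreover, $\sum_{k\in\cN}\E(W_k)\le K$.
\end{assumption}

The second part of Assumption~\ref{as:w} says that the weights are compound e-values. It holds if every null weight is an e-value, or if the weights are normalized. Nothing is assumed about the non-null p-values or their weights. If the non-null p-values are independent of the null ones given the covariates, we include them in $X$, and the learner may then use all p-values other than $P_k$ to compute $W_k$. In the t-test model of \citet[Section 5]{IWR24}, $X$ may also contain all the means of squares.

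\begin{definition}[Influence]\label{def:I}
The influence of the weights is
\[
I:=\inf\ \frac1K\sum_{k\in\cN}\ \sum_{j\in\cN\setminus\{k\}}\E\Big\{\Big(\sqrt{W_k}-\sqrt{W_k^{(j)}}\Big)^2\Big\}.
\]
The infimum is over nonnegative variables $W_k^{(j)}$ that are functions of $X$ and of the null p-values other than $P_j$ and $P_k$.
\end{definition}

A natural choice of $W_k^{(j)}$ is the weight recomputed without hypothesis $j$. Taking $W_k^{(j)}=0$ shows that $I\le K-1$. Weights that depend on $X$ alone have $I=0$. If deleting one p-value changes each weight by a factor between $e^{-c/K}$ and $e^{c/K}$, then $I\le K(e^{c/(2K)}-1)^2$, which is $O(1/K)$ for fixed $c$.

\subsection{An error bound in terms of influence}

\begin{theorem}\label{th:main}
Suppose that Assumptions~\ref{as:p} and~\ref{as:w} hold, and let $\cD$ be self-consistent at level $\alpha$. For $r\ge1$ put $\kappa=(1+I)/(\alpha r)$. Then
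\[
\FDR_r\le\begin{cases}\alpha(1+15\kappa^{1/3}),&\kappa\le1,\\[2pt] \alpha(17+\log\kappa),&\kappa>1.\end{cases}
\]
\end{theorem}

The main step is a maximal inequality. Write
\[
x_k:=\frac{W_k}K,\qquad b:=\sum_{k\in\cN}x_k,\qquad V(t):=\sum_{k\in\cN}\id(P_k\le tx_k),\qquad M(t_0):=\sup_{t\ge t_0}\frac{V(t)}t .
\]
Assumption~\ref{as:w} gives $\E(b)\le1$.

\begin{proposition}\label{prop:max}
Under Assumptions~\ref{as:p} and~\ref{as:w}, $\E\{M(t_0)\}\le1+15\{(1+I)/t_0\}^{1/3}$ for every $t_0\ge1+I$.
\end{proposition}

For fixed weights, $M(t_0)$ is controlled by a reverse martingale. Learned weights destroy that structure, and the proof in Supplement~\ref{sec:proof-max} uses a different argument.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Self-consistency gives $|\cD\cap\cN|\le V(\alpha R)$, so
\begin{equation}\label{eq:large}
\FDP\,\id(R\ge r)\le\alpha M(\alpha r).
\end{equation}
Together with Proposition~\ref{prop:max}, this proves the case $\kappa\le1$.

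Next let $1\le r\le r'$ and $Q_k=P_k/x_k$. If a null $k$ is rejected and $r\le R<r'$, then $Q_k\le\alpha r'$ and $\alpha R\ge Q_k\vee\alpha r$. Given $x_k$, the variable $Q_k$ has density at most $x_k$ on $(0,\infty)$. Hence
\begin{equation}\label{eq:small}
\E\{\FDP\,\id(r\le R<r')\}\le\alpha\,\E(b)\int_0^{\alpha r'}\frac{\d q}{q\vee\alpha r}\le\alpha\{1+\log(r'/r)\}.
\end{equation}
For $\kappa>1$, take $r'=\kappa r=(1+I)/\alpha$. The first case gives $\FDR_{r'}\le16\alpha$, and adding \eqref{eq:small} completes the proof.
\end{proof}

In particular, consider a sequence of problems with $\alpha$ fixed. If $r$ can be chosen so that $(1+I)/r\to0$ and $\p(0<R<r)\to0$, then $\limsup\FDR_1\le\alpha$.

\begin{remark}
For $I=0$ and $r=1$ the bound is of order $\alpha\log(1/\alpha)$, not $\alpha$. The reason is that the non-null weights may still react to the null p-values. This is the phenomenon identified by \citet{S18}, and Theorem~\ref{th:sharp} shows that it cannot be avoided here.
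\end{remark}

\subsection{Cross-weighting with $L$ folds}

Partition $\cK$ into $L$ folds. We speak of \emph{$L$-fold weights} if no weight depends on the null p-values of its own fold. Their influence may be large, but the number of folds can take its place.

\begin{theorem}\label{th:folds}
Suppose that Assumptions~\ref{as:p} and~\ref{as:w} hold for $L$-fold weights, and let $\cD$ be self-consistent at level $\alpha$. Put $\kappa=L/(\alpha r)$. Then $\FDR_r\le\alpha(1+2\kappa^{1/2})$, and $\FDR_r\le\alpha(4+\log\kappa)$ if $\kappa>1$.
\end{theorem}

\begin{proof}
Fix a fold $f$, and condition on $X$ and the null p-values outside it. Let $b_f$ be the sum of $x_k$ over its nulls, and let
\[
G_f(t)=\sum_k\frac{x_k\,\id(P_k\le tx_k)}{tx_k\wedge1},
\]
where the sum is over its nulls with $x_k>0$. As $t$ decreases, $G_f(t)$ is a martingale, being a sum of independent martingales of the type used by \citet{STS04}. It has mean $b_f$ and variance at most $b_f/t$. Also $V(t)/t\le\sum_fG_f(t)$. Doob's $L^2$ inequality and the Cauchy--Schwarz inequality give
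\[
\E\{M(t_0)\}\le\E(b)+2\sum_f\E\{(b_f/t_0)^{1/2}\}\le1+2(L/t_0)^{1/2}.
\]
The first claim follows from \eqref{eq:large}. For the second, apply the first at $r'=L/\alpha$ and add \eqref{eq:small}.
\end{proof}

\subsection{Robustness to conservative and dependent p-values}

\emph{Conservative p-values:} Uniformity in Assumption~\ref{as:p} may be weakened to $\p(P_k\le t\mid X)\le t$. The randomized probability integral transform gives independent uniforms $U_k\le P_k$ such that $P_k$ is a function of $(X,U_k)$. A set that is self-consistent for the $P_k$ is self-consistent for the $U_k$, so both theorems apply.

\emph{Dependence within blocks:} Suppose that, given $X$, the null p-values are uniform and fall into independent blocks of size at most $s$, with arbitrary dependence inside each block. Suppose also that each null weight ignores its own block. In Definition~\ref{def:I}, let $j$ run over the other blocks, and let $W_k^{(j)}$ ignore block $j$ as well. Then Theorem~\ref{th:main} holds with $\kappa=s(1+I)/(\alpha r)$; see Remark~\ref{rem:blocks}.

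\section{Sharpness of the bounds}

\subsection{A guessing construction}\label{sec:game}

Fix integers $n\ge1$ and $g\ge m\ge1$, and numbers $0<u_0<\cdots<u_m<1$. Take $n$ folds, each with $g$ independent uniform p-values. In every fold, designate $m$ of the p-values and number their positions modulo $m$. A designated p-value in $(u_{i-1},u_i]$ is a \emph{hit of type $i$}. We identify residues modulo $m$ with $1,\ldots,m$.

If fold $f$ has exactly one hit, of type $i$ and at position $j$, give it the label $h_f=i-j$. Otherwise put $h_f=0$. For a given residue $h_0$, let
\[
h=h_0+h_1+\cdots+h_n\pmod m.
\]
Fold $f$ assigns weight $g$ to position $h-h_f$, and weight $0$ to its other hypotheses. These weights are normalized within the fold. They do not depend on its p-values, because $h-h_f$ does not.

A fold with a single hit, of type $i$ at position $j$, selects position $h-i+j$. It therefore selects its hit exactly when $i=h$. Let $N_i$ count the folds whose only hit has type $i$. Then
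\begin{equation}\label{eq:game}
\text{at least $N_h$ null hypotheses have weight $g$ and p-value at most $u_h$.}
\end{equation}
Each $N_i$ is binomial with $n$ trials and success probability
\begin{equation}\label{eq:pi}
\pi_i=m(u_i-u_{i-1})(1-u_m+u_0)^{m-1}\ge m(u_i-u_{i-1})(1-mu_m).
\end{equation}
Thus the folds that select a unique hit all select one of the same magnitude, although no fold sees its own data.

\subsection{Leave-one-out weights under the global null}

\begin{theorem}\label{th:global}
Fix $\alpha$ and let $m=\lfloor4/\alpha\rfloor+1$. For $K=nm$ independent uniform p-values, there are weights with values in $\{0,m\}$ and sum $K$, with each $W_k$ a function of $(P_j)_{j\ne k}$, such that ep-BH satisfies
\[
\p(R\ge cK)\to1\qquad(n\to\infty)
\]
for a constant $c=c(\alpha)>0$. In particular, its false discovery rate tends to one.
\end{theorem}

\begin{proof}
Use the construction with $g=m$, $h_0=0$ and $u_i=2^{i-m}/(2m)$. By \eqref{eq:pi}, $\pi_i\ge mu_i/4>u_i/\alpha$. By the law of large numbers, with probability tending to one we have $N_i\ge nu_i/\alpha$ for all $i$. On this event $u_h\le\alpha mN_h/K$, so the hypotheses in \eqref{eq:game} form a self-consistent set. Hence $R\ge N_h\ge Ku_1/(\alpha m)$.
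\end{proof}

\subsection{Matching lower bounds}

In the next theorem, an \emph{example} consists of a number $K$, mutually independent p-values, and weights satisfying Assumption~\ref{as:w}. No weight, null or non-null, depends on its own p-value. The side information is only a random seed, independent of the p-values.

\begin{theorem}\label{th:sharp}
Let $r\ge1$ be an integer and let $\bar I\ge0$. The ep-BH procedure satisfies the following.
\begin{enumerate}
\item[(i)] Suppose that $\alpha\le1/4$, $\bar I\ge1$ and $\kappa:=(1+\bar I)/(\alpha r)\le1$. There is an example with influence at most $\bar I$ and
$\FDR_r\ge\alpha(1+\kappa^{1/3}/3)$.
\item[(ii)] As $\kappa:=(1+\bar I)/(\alpha r)\to\infty$, there are examples with influence at most $\bar I$ and
\[
\FDR_r\ge\{1-o(1)\}\min(1,\alpha\log\kappa).
\]
\item[(iii)] The lower bound in (ii) also holds for $L$-fold weights, where $L\ge2$ and $\kappa:=L/(\alpha r)\to\infty$.
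\end{enumerate}
In (ii) and (iii), the $o(1)$ term depends only on $\kappa$, and the weights of each fold always sum to the size of that fold.
\end{theorem}

The proof is in Supplement~\ref{sec:proof-sharp}. Taking $r=1$ in Theorems~\ref{th:folds} and~\ref{th:sharp}, the worst-case false discovery rate of $L$-fold cross-weighting is
\[
\{1+o(1)\}\min\{1,\alpha\log(L/\alpha)\}\qquad(L/\alpha\to\infty).
\]
So even for two folds with normalized weights, there is no bound of the form $C\alpha$. The learners in these examples are artificial. They rule out a guarantee based on holding out data alone, and are not evidence against any particular implementation.

\section{Data-driven weighting with an arbitrary learner}

\subsection{The influence of bagged weights}

A \emph{learner} receives the covariates and the p-values in a training set $T\subseteq\cK$. It returns a number $A_k(T)\in[0,B]$ for every $k\notin T$. It may be any measurable map.

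\begin{definition}[Bagged weights]
Fix $L>1$. Let $T$ omit each index independently with probability $1/L$. The bagged weights are
\[
W_k:=\E_T\{A_k(T)\mid k\notin T\},
\]
where $\E_T$ averages over $T$ with the data held fixed.
\end{definition}

Each fit uses on average the same share of the data as $L$-fold cross-validation, but the result does not depend on a random split. Suppose the learner is normalized, in the sense that $\sum_{k\notin T}A_k(T)\le K-|T|$ for every $T$. Then $\sum_kW_k\le K$, and we may take $B=K$. Normalization is not needed below.

\begin{theorem}\label{th:bag}
Suppose that Assumption~\ref{as:p} holds, with $X$ containing the covariates and the non-null p-values. Consider bagged weights with $B\ge3$ and $\sum_{k\in\cN}\E(W_k)\le K$. Then Assumption~\ref{as:w} holds, and $I\le L\log B$.
\end{theorem}

\begin{proof}
By construction, $W_k$ does not use $P_k$. Put $W_k^{(j)}=\E_T\{A_k(T)\mid j,k\notin T\}$, which uses neither $P_j$ nor $P_k$. We claim that, for every dataset,
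\begin{equation}\label{eq:stab}
\sum_{j\ne k}\Big(\sqrt{W_k}-\sqrt{W_k^{(j)}}\Big)^2\le L\,W_k\log(B/W_k).
\end{equation}
Both sides vanish if $W_k=0$, so suppose that $W_k>0$.

Let $\mu$ be the law of $T$ given $k\notin T$, which is a product measure. Let $\nu$ have density $A_k(T)/W_k$ with respect to $\mu$. This density is at most $B/W_k$, so $\mathrm{KL}(\nu\|\mu)\le\log(B/W_k)$. The event $\{j\notin T\}$ has probability $1/L$ under $\mu$, and probability $W_k^{(j)}/(LW_k)$ under $\nu$.

Since $\mu$ is a product measure, $\mathrm{KL}(\nu\|\mu)$ is at least the sum of the divergences between the marginals. Each of these is at least the squared Hellinger distance $\sum_z\{\nu_j(z)^{1/2}-\mu_j(z)^{1/2}\}^2$. Keeping only the term for $j\notin T$ gives
\[
\log(B/W_k)\ge\frac1L\sum_{j\ne k}\Big\{\big(W_k^{(j)}/W_k\big)^{1/2}-1\Big\}^2,
\]
which is \eqref{eq:stab}.

The function $w\mapsto w\log(B/w)$ is concave, vanishes at $0$, and increases on $[0,1]$. Sum \eqref{eq:stab} over $k\in\cN$, divide by $K$, and take expectations. Jensen's inequality gives $I\le L\,\E(b)\log\{B/\E(b)\}\le L\log B$.
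\end{proof}

For a normalized learner and $K\ge3$, Theorems~\ref{th:main} and~\ref{th:bag} give
\[
\FDR_1\le\alpha\Big\{17+\log\frac{1+L\log K}\alpha\Big\}.
\]
The dependence on $K$ has fallen from $\log K$ to $\log\log K$. More importantly, for fixed $L$ and $\alpha$, the inflation of $\FDR_r$ disappears once $r/\log K\to\infty$. Theorem~\ref{th:global} shows that this is false for leave-one-out weights.

\begin{remark}
Some bound $B$ is needed. Any leave-one-out weight $W_k$ is the bagged version of the learner that returns $(1-1/L)^{-(K-1)}W_k$ when $T=\cK\setminus\{k\}$, and $0$ otherwise.
\end{remark}

\subsection{Finite-sample control}

Suppose that a bound $I\le\bar I$ is available, such as $\bar I=L\log B$. Choose $\eta\in(0,1]$ and set
\[
\alpha_1=\frac\alpha{1+2\eta},\qquad r=\Big(\frac{15}\eta\Big)^3\frac{1+\bar I}{\alpha_1},\qquad\alpha_2=\frac{\eta\alpha_1}{1+\log r}.
\]
Run ep-BH at level $\alpha_1$, and report its discoveries if there are at least $r$ of them. Otherwise report the discoveries of ep-BH at level $\alpha_2$.

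\begin{corollary}\label{cor:exact}
Under Assumptions~\ref{as:p} and~\ref{as:w}, this procedure has false discovery rate at most $\alpha$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}, the first branch contributes at most $\alpha_1(1+\eta)$. Since $\alpha_2\le\alpha_1$, the second branch makes fewer than $r$ discoveries. By \eqref{eq:small}, it contributes at most $\alpha_2(1+\log r)=\eta\alpha_1$. The total is $\alpha$.
\end{proof}

The cost can be read off from each dataset. Whenever ep-BH at level $\alpha/(1+2\eta)$ makes at least $r$ discoveries, all of them are retained. For fixed $\alpha$, we may let $\eta\to0$ as soon as the number of discoveries is of larger order than $1+\bar I$. By Theorem~\ref{th:sharp}(i), a relative reduction of the level of order $\{(1+\bar I)/(\alpha r)\}^{1/3}$ is necessary in the first branch, if only the bound $\bar I$ is known.

These results have three limitations. The constant $15$ is not optimized, and it makes Corollary~\ref{cor:exact} conservative at moderate sample sizes. Theorem~\ref{th:bag} concerns the full average over training sets, not a Monte Carlo approximation of it. Finally, we do not cover general positive dependence among the null p-values, under which leaving out $P_k$ no longer makes $W_k$ independent of it.

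\clearpage
\renewcommand{\thesection}{S\arabic{section}}
\setcounter{section}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section{Omitted proofs}

\subsection{Proof of Proposition~\ref{prop:max}}\label{sec:proof-max}

All indices in this proof are null. Define
\[
\xi_k(t)=\id(P_k\le tx_k)-(tx_k\wedge1),\qquad Y(t)=\sum_k\xi_k(t),\qquad Z=\int_{t_0}^\infty Y(t)^2\,t^{-3}\d t .
\]
We first show that
\begin{equation}\label{eq:Z}
\E(Z)\le(1+64I)/t_0,
\end{equation}
and then deduce the bound on $M(t_0)$. Fix a choice of the variables $W_k^{(j)}$, and put
\[
x_k^{(j)}=W_k^{(j)}/K,\qquad H_{kj}=\E\Big\{\Big(\sqrt{x_k}-\sqrt{x_k^{(j)}}\Big)^2\Big\}.
\]

\paragraph{Diagonal terms.}
Since $x_k$ does not depend on $P_k$, we have $\E\{\xi_k(t)^2\}\le t\,\E(x_k)$. These terms contribute at most $\E(b)\int_{t_0}^\infty t^{-2}\d t\le1/t_0$ to $\E(Z)$.

\paragraph{Off-diagonal terms.}
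Fix $j\ne k$. Let $\xi_k'$ be $\xi_k$ with $x_k^{(j)}$ in place of $x_k$, and let $\xi_j'$ be $\xi_j$ with $x_j^{(k)}$ in place of $x_j$. Integrating over $P_j$ gives $\E(\xi_k'\xi_j)=\E(\xi_k'\xi_j')=0$. Integrating over $P_k$ gives $\E(\xi_k\xi_j')=0$. Therefore
\[
\E(\xi_k\xi_j)=\E\{(\xi_k-\xi_k')(\xi_j-\xi_j')\}.
\]

Condition on $X$ and on all null p-values except $P_j$ and $P_k$. Then $a:=x_k$ is a function of $P_j$, and $c:=x_j$ is a function of $P_k$. The quantities $a':=x_k^{(j)}$ and $c':=x_j^{(k)}$ are constants. Put
\[
\Delta_k(p)=\id(p\le ta)-\id(p\le ta'),\qquad \Delta_j(p)=\id(p\le tc)-\id(p\le tc').
\]
Let $\tilde P_j$ and $\tilde P_k$ be new independent uniforms. The difference $\xi_k-\xi_k'$ is the average of $\Delta_k(P_k)-\Delta_k(\tilde P_k)$ over $\tilde P_k$, and similarly for $j$. Expanding the product gives
\begin{equation}\label{eq:four}
\E(\xi_k\xi_j)\le\sum_{U\in\{P_k,\tilde P_k\}}\ \sum_{U'\in\{P_j,\tilde P_j\}}\p\{\Delta_k(U)\ne0,\ \Delta_j(U')\ne0\}.
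\end{equation}

Fix one of these four terms. Let
\[
\rho_k=\frac{a\wedge a'}{a\vee a'},\qquad\rho_j=\frac{c\wedge c'}{c\vee c'},
\]
with $0/0=1$. Consider first the event $\{\rho_k\le\rho_j\}$. If $\Delta_j(U')\ne0$, then $U'$ lies between $tc$ and $tc'$, so $\rho_jtc'\le U'$ and $\rho_jU'\le tc'$. Since $\rho_k\le\rho_j$, the event
\[
G_t:=\{\rho_ktc'\le U',\ \rho_kU'\le tc'\}
\]
occurs. The advantage of $G_t$ is that it is determined by $(P_j,U')$, as is $a$, while $U$ is uniform and independent of $(P_j,U')$. Hence
\[
\p\{\Delta_k(U)\ne0,\ \Delta_j(U')\ne0,\ \rho_k\le\rho_j\}\le t\,\E\{|a-a'|\,\id(G_t)\}.
\]

If $\rho_k>0$, the set of $t$ for which $G_t$ occurs is almost surely either empty or an interval of the form $[\tau,\tau/\rho_k^2]$. It follows that
\[
\int_{t_0}^\infty\id(G_t)\,t^{-2}\d t\le\frac{1-\rho_k^2}{t_0},
\]
and this also holds when $\rho_k=0$. With $y=\rho_k^{1/2}\in[0,1]$,
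\[
|a-a'|(1-\rho_k^2)=(1+y)^2(1+y^2)\big(\sqrt a-\sqrt{a'}\big)^2\le8\big(\sqrt a-\sqrt{a'}\big)^2 .
\]
Now remove the conditioning and integrate against $t^{-3}\d t$. The event $\{\rho_k\le\rho_j\}$ contributes at most $8H_{kj}/t_0$. By symmetry, the event $\{\rho_j\le\rho_k\}$ contributes at most $8H_{jk}/t_0$. Adding the four terms of \eqref{eq:four},
\begin{equation}\label{eq:pair}
\int_{t_0}^\infty\E\{\xi_k(t)\xi_j(t)\}\,t^{-3}\d t\le\frac{32(H_{kj}+H_{jk})}{t_0}.
\end{equation}
Sum over ordered pairs and take the infimum over the $W_k^{(j)}$. This proves \eqref{eq:Z}.

\paragraph{From the integral to the supremum.}
Suppose that $t\ge t_0$ and $v:=V(t)/t>b$. Since $V$ is nondecreasing, $Y(w)\ge V(w)-wb\ge tv-wb$ for all $w\ge t$. Substituting $w=t/z$,
\[
Z\ge\int_t^\infty(tv-wb)_+^2\,w^{-3}\d w=\int_0^1(vz-b)_+^2\,\frac{\d z}z\ge\frac{(v-b)^3}{3v}.
\]
Thus $M=M(t_0)$ satisfies $(M-b)_+^3\le3ZM$.

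Put $\kappa_0=(1+I)/t_0\le1$ and $d=\{\E(M)-1\}_+$. The latter is finite because $M\le K/t_0$. By H\"older's inequality and \eqref{eq:Z},
\[
d\le\E\{(M-b)_+\}\le\{3\,\E(Z)\,\E(M)\}^{1/3}\le\{192\kappa_0(1+d)\}^{1/3}.
\]
If $d\ge15$, then $d^3\ge225d>192(1+d)$, which is impossible. Hence $1+d<16$, and $d\le(3072\kappa_0)^{1/3}\le15\kappa_0^{1/3}$. \qed

\begin{remark}\label{rem:blocks}
Consider independent blocks of size at most $s$. By the Cauchy--Schwarz inequality, the pairs within a block, including the diagonal, contribute at most $s/t_0$ to $\E(Z)$. For $j$ and $k$ in different blocks, condition on all other blocks. Then $a$ is a function of the block of $j$, and $U$ is independent of that block and of $U'$. So \eqref{eq:pair} holds, with the influence of the block of $j$ on $W_k$ in place of $H_{kj}$, and likewise for $H_{jk}$. Each such term now occurs for at most $s$ indices, which gives $\E(Z)\le s(1+64I)/t_0$. The rest of this proof, and \eqref{eq:large}--\eqref{eq:small}, are unchanged.
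\end{remark}

\subsection{Proof of Theorem~\ref{th:sharp}}\label{sec:proof-sharp}

Both constructions use non-null hypotheses to steer the number of discoveries to a chosen value, as in \citet{S18}.

\begin{lemma}\label{lem:fill}
Let $\rho\ge1$ be an integer.
\begin{enumerate}
\item[(a)] Suppose that $N$ null hypotheses satisfy $P_k\le\alpha W_k\rho/K$. Suppose also that $(\rho-N)_+$ non-null hypotheses have weight $1$ and p-value $\alpha/K$, and that no other non-null hypothesis is rejected. Then ep-BH has $R\ge\rho$ and $\FDP\ge\min(1,N/\rho)$.
\item[(b)] Let $N$ be binomial with mean $\lambda$, and let $\varepsilon\in(0,1)$. Then
\[
\E\{\min(1,N/\rho)\}\ge\min(\lambda/\rho,\,1-\varepsilon)\Big(1-\frac1{4\varepsilon\rho}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The hypotheses listed in (a) form a self-consistent set of size at least $\rho$. So ep-BH makes at least $N$ false discoveries and exactly $(\rho-N)_+$ true ones.

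For (b), lowering the success probability reduces the claim to the case $\lambda\le(1-\varepsilon)\rho$. Since $(N-\rho)_+\le(N-\lambda)^2/\{4(\rho-\lambda)\}$ and $\mathrm{var}(N)\le\lambda$, we get $\E\{(N-\rho)_+\}\le\lambda/(4\varepsilon\rho)$. Subtract this from $\E(N)=\lambda$ and divide by $\rho$.
\end{proof}

\paragraph{Part (i).}
Put $\delta=\kappa^{1/3}/2$. Then $\delta\le1/2$, and $\delta^3=(1+\bar I)/(8\alpha r)\ge1/r$. Take $K_0$ null and $3r$ non-null hypotheses, with $K_0$ large. Let
\[
u=\alpha r/K,\qquad J=\big((1-\delta)u,\,(1+\delta)u\big].
\]
Let the seed $\zeta$ be a uniform random sign, and define
\[
\chi=\zeta\,(-1)^{|\{j\in\cN:\,P_j\in J\}|},\qquad\chi_k=\zeta\,(-1)^{|\{j\in\cN\setminus\{k\}:\,P_j\in J\}|}.
\]
For $k\in\cN$ set $W_k=1-\delta\chi_k$. This weight has mean $1$ and does not depend on $P_k$. It equals $1+\delta\chi$ if $P_k\in J$, and $1-\delta\chi$ otherwise. The sign $\chi$ is independent of the p-values.

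To bound the influence, obtain $W_k^{(j)}$ by omitting $j$ from the count in $\chi_k$. It differs from $W_k$ only when $P_j\in J$, which has probability $2\delta u$. In that case the squared difference of the square roots is $2-2(1-\delta^2)^{1/2}\le2\delta^2$. Therefore
\[
I\le4\delta^3Ku=4\delta^3\alpha r=(1+\bar I)/2\le\bar I.
\]

Set $\rho=r$ if $\chi=1$, and $\rho=3r$ if $\chi=-1$. Consider a null hypothesis $k$.
\begin{itemize}
\item If $\chi=1$, then $P_k\le uW_k$ exactly when $P_k\le(1+\delta)u$.
\item If $\chi=-1$, then $P_k\le3uW_k$ exactly when $P_k\le3(1+\delta)u$. Here we use $1+\delta\le3(1-\delta)$.
\end{itemize}
So, given $\chi$, the number $N$ of nulls with $P_k\le\alpha W_k\rho/K$ is binomial with mean $(K_0/K)(1+\delta)\alpha\rho\le\rho/2$.

Let all non-null p-values equal $\alpha/K$. Give weight $1$ to the first $(\rho-N)_+$ non-nulls, and weight $0$ to the others. Lemma~\ref{lem:fill} with $\varepsilon=1/2$ yields
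\[
\FDR_r\ge\frac{K_0}K\,\alpha(1+\delta)\Big(1-\frac1{2r}\Big)\ge\frac{K_0}K\,\alpha\Big(1+\frac{13\delta}{16}\Big),
\]
where we used $1/(2r)\le\delta^3/2\le\delta/8$ and $1+\delta\le3/2$. For large $K_0$, the right side exceeds $\alpha(1+2\delta/3)=\alpha(1+\kappa^{1/3}/3)$.

\paragraph{Parts (ii) and (iii).}
Let $\kappa$ be large, and put
\[
\ell=\log\kappa,\qquad\varepsilon=1/\ell,\qquad m=\lfloor\ell(\ell-8\log\ell)\rfloor,\qquad u_i=\frac\varepsilon m\,e^{-(m-i)\varepsilon}\quad(0\le i\le m).
\]
Then $m\le\ell^2$, $m\varepsilon=\{1-o(1)\}\ell$, $mu_m=\varepsilon$ and $u_0\ge\ell^5/\kappa$.

We use the construction of Section~\ref{sec:game}, with a uniformly distributed seed $h_0$. Then $h$ is uniform and independent of the p-values. In (iii), take $n=L-1$. In (ii), take $n=1+\lfloor\bar I/m\rfloor$. Each null weight then depends on only $(n-1)m$ p-values. Choosing $W_k^{(j)}=0$ for those $j$, and $W_k^{(j)}=W_k$ for the rest, shows that $I\le(n-1)m\le\bar I$.

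In both cases $n\ge\kappa\alpha r/(2\ell^2)$, so $u_in/\alpha\ge\ell^3r/2$ for all $i$. Define
\[
r_i=\lceil(1+\varepsilon)u_in/\alpha\rceil\qquad(1\le i\le m).
\]
Then $r_i\ge r$ and $\varepsilon r_i\ge\ell^2/2$. Also $r_i=\{1+o(1)\}u_in/\alpha$, uniformly in $i$.

Add one further fold of $r_m+1$ non-null hypotheses, so that $K=ng+r_m+1$. The last of them has p-value $1$, and the others have p-value $\alpha/K$. Give weight $1$ to the first $(r_h-N_h)_+$ of them, and give the remainder of the total $r_m+1$ to the last. These weights depend only on the seed and the other folds. Choose $g\ge m$ so large that
\[
K\le(1+\varepsilon)ng\qquad\text{and}\qquad\alpha(r_m+1)(n+r_m+1)<K .
\]
At most $n+r_m+1$ hypotheses have positive weight. So the second inequality ensures that the last hypothesis is not rejected. The first inequality gives $u_h\le\alpha gr_h/K$.

By \eqref{eq:game}, Lemma~\ref{lem:fill}(a) applies with $\rho=r_h$ and $N=N_h$. Since $h$ is uniform and independent of the counts $N_i$,
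\[
\FDR_r\ge\frac1m\sum_{i=1}^m\E\{\min(1,N_i/r_i)\}.
\]
By \eqref{eq:pi}, uniformly in $i$,
\[
\frac{\E(N_i)}{r_i}\ge\frac{nmu_i(1-e^{-\varepsilon})(1-\varepsilon)}{r_i}=\{1-o(1)\}\,\alpha\ell .
\]
Lemma~\ref{lem:fill}(b), together with $\varepsilon r_i\ge\ell^2/2$, now gives $\FDR_r\ge\{1-o(1)\}\min(1,\alpha\ell)$. All error terms depend only on $\kappa$. \qed

\end{document}
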